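\documentclass[11pt, reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\p}{{\mathbb{P}}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\Fl}{{\mathrm{Fl}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Chow}{{\mathrm{Chow}}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Elliptic curves in the Fano variety of lines]
{Elliptic curves in the Fano variety of lines via flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

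\begin{abstract}
We give a short proof of a theorem of Nesterov and Oberdieck: in the Fano variety of lines of a general cubic fourfold, the curves of minimal degree and arithmetic genus one are parametrized by a non-singular curve of genus $631$, on which the $j$-invariant has degree $3780$. Both numbers are obtained by hand from $\binom{7}{3}=35$. The proof also shows that the parameter curve is connected.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Curves of minimal degree}
Let $Y \subset \p^5$ be a non-singular complex cubic fourfold. The lines on $Y$ form a hyper-K\"ahler fourfold $F \subset \Gr(2,6)$, the \emph{Fano variety of lines} \cite{BD}. Its Pl\"ucker polarization $H_F$ satisfies $H_F^4=108$, so the class
\[ \beta = \tfrac{1}{36} H_F^3 \]
has degree $3$. For very general $Y$ every curve class on $F$ is a multiple of $\beta$. Inside the Chow variety of curves of class $\beta$, let
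\[ \Sigma \subset \Chow_\beta(F) \]
denote the locus of curves of arithmetic genus $1$, with its reduced structure.

\begin{thm} \label{MainThm}
If $Y$ is general, then $\Sigma$ is a non-singular projective curve, and the following hold.
\begin{enumerate}
\item[a)] $\Sigma$ is connected.
\item[b)] The lines parametrized by a curve $C \in \Sigma$ have a common point, and exactly one other curve in $\Sigma$ gives the same point. Exchanging the two is a fixed point free involution of $\Sigma$, whose quotient is connected.
\item[c)] The genus of $\Sigma$ is $631$.
\item[d)] Every singular curve $C \in \Sigma$ is rational with one node.
\item[e)] The $j$-invariant defines a morphism $\Sigma \to \p^1$ of degree $3780$.
\end{enumerate}
\end{thm}

This is the main theorem of Nesterov and Oberdieck \cite[Thm.~1.3]{NO}, except that in part a) they prove that there are at most two components and leave connectedness open. A general fiber of the morphism in part e) gives their count:

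\begin{cor}
For general $Y$ and general $j_0 \in \BC$, exactly $3780$ elliptic curves in $F$ have class $\beta$ and $j$-invariant $j_0$.
\end{cor}

\subsection{Earlier work}
The curves in $\Sigma$ correspond to the linear sections $Y \cap \p^3$ which are cones.\footnote{In \cite{NO} this description is credited to C.~Voisin, and the use of polar quadrics follows Amerik \cite{A}.}
In \cite{NO} the vertices of these cones are identified with a degeneracy locus of the Hessian matrix. This locus is non-empty and connected by theorems of Graham \cite{G} and Tu \cite{Tu}. The curve $\Sigma$ is then cut out of a $20$-dimensional tower of projective bundles by a section of a bundle of rank $19$. Its smoothness is deduced by comparing the two descriptions, and the numbers $631$ and $3780$ come from Chern class integrals evaluated by computer. The count $3780$ is derived a second time in \cite{NO} from Gromov--Witten theory. Gounelas and Kouvidakis \cite{GK} later showed that it is also the number of nodal rational curves of class $\beta$.

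Bricalli, Favale and Pirola \cite{BFP} studied the surface in $\p^5$ on which the Hessian has rank $4$. It has degree $35$. They determined its canonical class, and proved by Bott vanishing that the double cover given by the rulings of the polar quadrics is connected. By Propositions~\ref{Prop_Chow} and~\ref{Prop_vertices} below, $\Sigma$ is the part of this cover lying over $Y$. So their results offer another route to parts a) and c). We do not use them.

\subsection{The method}
From \cite{NO} we take the cones, the Hessian description of their vertices, and the plan of using adjunction and the discriminant; what we need of these is proved below. The proof becomes shorter for three reasons.

First, we record only the vertex and the linear span of a cone, and not its equation. Then $\Sigma$ is the zero locus of a general section of a globally generated bundle on a flag variety.\footnote{A flag variety is used in a similar way for the osculating planes of $Y$ in \cite[Sec.~4]{M}.} It is therefore smooth, and adjunction gives $K_\Sigma = 6h$, where $h$ is the hyperplane class pulled back by the vertex map.

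Second, the involution determines the degree of $j$ in terms of $\deg h$ as well. The only number left to find is $\deg h$, and B\'ezout's theorem gives it:
\[ \deg h = 2 \cdot 3 \cdot \tbinom{7}{3} = 210, \qquad 2g(\Sigma)-2 = 6 \deg h, \qquad \deg j = 18 \deg h. \]

Third, two flags almost always impose independent conditions on a cubic form, by unique factorization of polynomials. This yields connectedness. Thus the proof needs no computer, no higher Chern classes, and no positivity or vanishing theorems.

\subsection{Plan of the paper}
In Section~\ref{Section_cones} we realize $\Sigma$ in the flag variety. In Section~\ref{Section_vertices} we construct the involution and compute $\deg h$. Section~\ref{Section_invariants} treats the genus, the $j$-invariant and connectedness, and ends with the proof of Theorem~\ref{MainThm}.

\subsection{Conventions}
We set $V = \BC^6$ and write $\p(V)$ for the space of lines in $V$. The equation $f$ of $Y$ lies in the $56$-dimensional space $\Sym^3 V^*$. We also regard $f$ as a symmetric trilinear form on $V$, and as a linear form on $\Sym^3 V$. The \emph{polar quadric} of $v \in V$ is the quadratic form $Q_v(x) = f(v,x,x)$. Since $H_2(F,\BZ)$ is torsion-free, we may compare curve classes over $\BQ$.

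\section{Cubic cones} \label{Section_cones}
\subsection{The flag variety}
Let $\Fl$ be the variety of flags
\[ p = (L \subset K \subset V), \qquad \dim L = 1, \quad \dim K = 4, \]
with tautological bundles $\CL \subset \CK$. It is a $\p^3$-bundle over $\Gr(4,V)$ and has dimension $11$. The subspaces
\[ R_p = L \cdot \Sym^2 K \subset \Sym^3 V \]
form a vector bundle $\CR \cong \CL \otimes \Sym^2 \CK$ of rank $10$. The linear form $f$ restricts to a section $s_f$ of $\CR^*$. Its zero scheme is
\[ Z = Z_f = \{ (L,K) \in \Fl \mid f(L,K,K) = 0 \}. \]
Thus $p \in Z$ if and only if $f|_K$ is pulled back from a ternary cubic form $f_p$ on $K/L$. In other words, $Y \cap \p(K)$ is a cone with vertex $\p(L)$.

We recall a fact from linear algebra. The quadratic forms of a given rank make up one $\GL(V)$-orbit in $\Sym^2 V^*$. Its tangent space at $Q$ consists of the forms which vanish on $\ker Q$. Hence restriction identifies
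\begin{equation} \label{normal}
\text{the normal space to the orbit at } Q \quad \text{with} \quad \Sym^2 (\ker Q)^*.
\end{equation}
In particular, the forms of rank $\leq 4$ and of rank $\leq 3$ have codimension $3$ and $6$ respectively.

\begin{lemma} \label{Lemma_general}
For all $f$ in a dense open subset $B \subset \Sym^3 V^*$ we have:
\begin{enumerate}
\item[(i)] $Y$ is non-singular and contains no plane.
\item[(ii)] $Q_v$ has rank at least $4$ for all $v \neq 0$.
\item[(iii)] $s_f$ is transverse to the zero section, so $Z$ is a non-singular curve or empty.
\item[(iv)] For all $p \in Z$, the form $f_p$ defines a plane cubic which is non-singular or irreducible with one node.
\end{enumerate}
\end{lemma}
\begin{proof}
A general cubic is non-singular. Planes depend on $9$ parameters and each imposes $10$ conditions on $f$, which gives (i). For fixed $v \neq 0$ the linear map $f \mapsto Q_v$ is surjective. So the failure of (ii) at a given point of $\p^5$ imposes $6$ conditions, which gives (ii).

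The incidence variety
\[ I = \{ (f,p) \in \Sym^3 V^* \times \Fl \mid f|_{R_p} = 0 \} \]
is a vector bundle of rank $46$ over $\Fl$, so it is non-singular of dimension $57$. Generic smoothness of $I \to \Sym^3 V^*$ gives (iii).

The singular ternary cubics form an irreducible hypersurface whose general member is irreducible with one node. So the forms excluded in (iv) have codimension at least $2$. On each fiber of $I \to \Fl$ the linear map $f \mapsto f_p$ is surjective. Hence the pairs $(f,p)$ violating (iv) form a set of dimension at most $55$, which cannot dominate $\Sym^3 V^*$.
\end{proof}

From now on we assume $f \in B$.

\subsection{Comparison with the Chow variety}
The lines in $\p(K)$ through $\p(L)$ form a plane $\p(K/L) = \p(L \wedge K)$ in $\Gr(2,V) \subset \p(\wedge^2 V)$. For $p \in Z$ let $E_p$ be the curve $f_p = 0$ in this plane. It is contained in $F$.

\begin{prop} \label{Prop_Chow}
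The map $p \mapsto E_p$ is an isomorphism $Z \to \Sigma$.
\end{prop}
\begin{proof}
We first check that $[E_p] = \beta$. By \cite{BD}, the universal line induces an isomorphism $\alpha : H^4(Y,\BQ) \to H^2(F,\BQ)$ which identifies the primitive parts. The lines of $E_p$ sweep out the linear section $Y \cap \p(K)$, so $E_p$ pairs to zero with $\alpha(a)$ for every primitive $a$. The same is true of $\beta$, and both have degree $3$. So the classes agree, and the flat family $(E_p)_{p \in Z}$ defines a morphism $Z \to \Sigma$.

Next let $C \in \Sigma$. A line in $F$ would sweep out a plane in $Y$, so $F$ contains no line. Having degree $3$, the cycle $C$ is therefore reduced and irreducible. It is not a twisted cubic, so it is a plane cubic. Its plane lies in $\Gr(2,V)$, because $\Gr(2,V)$ is an intersection of quadrics. A plane in $\Gr(2,V)$ is either $\p(\wedge^2 U)$ with $\dim U = 3$, or $\p(L \wedge K)$ for a unique $p = (L,K) \in \Fl$. In the first case the lines of $C$ would fill the plane $\p(U)$, which is excluded. In the second they fill a cubic cone in $\p(K)$ with vertex $\p(L)$, and this cone must be all of the cubic surface $Y \cap \p(K)$. Hence $p \in Z$ and $C = E_p$.

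It remains to see that the inverse map $C \mapsto p$ is a morphism. The map $\Fl \to \Gr(3,\wedge^2 V)$, $p \mapsto L \wedge K$, is injective and $\GL(V)$-equivariant, hence a closed embedding. So it suffices to recover the span of $C$ regularly from the Chow form $\Phi_C(a,b)$. Recall that $\Phi_C$ vanishes at $a,b \in \wedge^2 V^*$ if and only if $a$ and $b$ have a common zero on $C$. Let $\partial_c$ be the derivative in the first variable in the direction $c \in \wedge^2 V^*$. If $c$ vanishes on $C$, then $\partial_c \Phi_C = 0$. Conversely, if $\partial_c \Phi_C = 0$, then $\Phi_C(c,b) = \Phi_C(0,b) = 0$ for all $b$. So $c$ has infinitely many zeros on $C$, and vanishes on $C$. The annihilator of the span of $C$ is thus the kernel of the map $c \mapsto \partial_c \Phi_C$. This map depends linearly on $\Phi_C$ and has constant rank $3$. Since $\Sigma$ is reduced, the kernels form a subbundle, as required.
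\end{proof}

\section{The curve of vertices} \label{Section_vertices}
\subsection{Quadrics of rank four}
Let $D \subset \p(\Sym^2 V^*)$ be the variety of quadrics of rank at most $4$. It is irreducible of codimension $3$. Its degree is classical, see \cite{HT}, and can be read off from one linear section.\footnote{In four variables, the same section gives the $\binom{5}{3}$ nodes of the Hessian of a cubic surface at the vertices of its Sylvester pentahedron.}

\begin{lemma} \label{Lemma_35}
$\deg D = \binom{7}{3} = 35$.
\end{lemma}
\begin{proof}
Identify $V$ with $\{ u \in \BC^7 \mid u_1 + \dots + u_7 = 0 \}$. For $t \in \BC^7$, the form $q_t = \sum t_i u_i^2$ on $V$ has kernel
\[ \{ u \in V \mid t_1 u_1 = \dots = t_7 u_7 \}. \]
This has dimension at most $1$ if no $t_i$ vanishes, and dimension $r-1$ if exactly $r \geq 1$ of them vanish. So the $q_t$ form a $\p^6$ which meets $D$ in the $\binom{7}{3}$ subspaces $t_i = t_j = t_k = 0$, each of codimension $3$.

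Suppose that exactly $t_i,t_j,t_k$ vanish. On $\ker q_t$ we may use $u_i,u_j$ as coordinates, and $u_k = -u_i-u_j$. Hence $u_i^2, u_j^2, u_k^2$ restrict to a basis of $\Sym^2(\ker q_t)^*$. By \eqref{normal} the intersection is transverse at $q_t$, so every component has multiplicity one.
\end{proof}

\subsection{The double cover}
By Lemma~\ref{Lemma_general}(ii), the map $[v] \mapsto [Q_v]$ is a linear embedding $\gamma : \p(V) \to \p(\Sym^2 V^*)$. Set
\[ M = Y \cap \gamma^{-1}(D), \]
and let $\pi : Z \to \p(V)$, $(L,K) \mapsto L$, be the vertex map.

\begin{prop} \label{Prop_vertices}
$M$ is a non-empty non-singular curve of degree $105$, and $\pi$ is an \'etale double cover of $M$. In particular, $\deg \CL|_Z = -210$.
\end{prop}
\begin{proof}
Let $L = \BC v$. A flag $(L,K)$ lies in $Z$ if and only if $K$ is isotropic for $Q_v$. In this case $f(v,v,v)=0$ and $Q_v$ has rank at most $4$, so $[v] \in M$.

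Conversely, let $[v] \in M$ and $N = \ker Q_v$. Then $\dim N = 2$ by Lemma~\ref{Lemma_general}(ii). Since $Y$ is non-singular, $f(v,v,-) \neq 0$, that is, $v \notin N$. So $v$ gives a point of the non-singular quadric surface defined by $Q_v$ in $\p(V/N)$. The $4$-dimensional isotropic subspaces of $V$ all contain $N$, and they correspond to the lines on this surface. Exactly two lines pass through each point. Hence $\pi^{-1}([v])$ has exactly two elements.

We claim that $\gamma(Y)$ meets $D$ transversally at $[Q_v]$. By \eqref{normal} we must show that each $q \in \Sym^2 N^*$ equals $Q_w|_N$ for some $w \in V$ with $f(v,v,w) = 0$. Choose $p = (L,K) \in Z$ over $[v]$, and extend $q$ to a quadratic form on $K$ with $q(v) = 0$. Every tangent vector to $\Fl$ at $p$ is induced by an endomorphism $\xi$ of $V$. The derivative of $s_f$ at $p$ is surjective by Lemma~\ref{Lemma_general}(iii), so for some $\xi$ we have
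\[ q(x) = f(\xi v, x, x) + 2 f(v, x, \xi x) \qquad \text{for all } x \in K. \]
Put $w = \xi v$. Taking $x = v$ gives $f(v,v,w) = 0$, and taking $x \in N$ gives $q(x) = Q_w(x)$. This proves the claim.

By B\'ezout's theorem and Lemma~\ref{Lemma_35}, $M$ is a non-singular curve of degree $3 \cdot 35$. Finally, a morphism of non-singular projective curves with exactly two points in every fiber is \'etale of degree $2$.
\end{proof}

We write $\iota : Z \to Z$ for the covering involution.

\section{The invariants of $\Sigma$} \label{Section_invariants}
\subsection{The genus}
\begin{lemma} \label{Lemma_genus}
We have $\omega_Z \cong \CL^{-6}|_Z$. In particular, $\deg \omega_Z = 1260$.
\end{lemma}
\begin{proof}
The canonical bundle of $\Gr(4,V)$ is $(\det \CK)^6$. The relative canonical bundle of $\Fl = \p(\CK)$ is $\CL^4 \otimes (\det \CK)^{-1}$. Hence
\[ \omega_{\Fl} = \CL^4 \otimes (\det \CK)^5, \qquad \text{while} \qquad \det \CR = \CL^{10} \otimes (\det \CK)^5. \]
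Now apply the adjunction formula $\omega_Z = (\omega_{\Fl} \otimes \det \CR^*)|_Z$.
\end{proof}

\subsection{The $j$-invariant}
In this subsection all bundles are restricted to $Z$.

\begin{lemma} \label{Lemma_315}
$\deg (\CK/\CL) = -315$.
\end{lemma}
\begin{proof}
Let $\CK' = \iota^* \CK$ and $\CT = \CK + \CK' \subset V \otimes \CO_Z$. The two lines through a point of a quadric surface span its tangent plane. So over $[v] \in M$ the fiber of $\CT$ is the hyperplane $f(v,v,-) = 0$. As $\CK$ and $\CK'$ are isotropic for $Q_v$, the trilinear form $f$ induces maps of line bundles
\[ \CL^2 \otimes (V/\CT) \to \CO_Z, \qquad
\CL \otimes \frac{\CK}{\CK \cap \CK'} \otimes \frac{\CK'}{\CK \cap \CK'} \to \CO_Z. \]
The first vanishes nowhere because $f(v,v,-) \neq 0$. The second vanishes nowhere because a form of rank $4$ has no isotropic hyperplane. Therefore
\[ V/\CT \cong \CL^{-2}, \qquad (\CT/\CK') \otimes (\CT/\CK) \cong \CL^{-1}. \]
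Since $\iota$ exchanges $\CT/\CK$ and $\CT/\CK'$, both have degree $210/2 = 105$. So $\deg \CK = -420-105 = -525$, and $\deg(\CK/\CL) = -525 + 210$.
\end{proof}

\begin{lemma} \label{Lemma_j}
The map $p \mapsto j(E_p)$ is a morphism $Z \to \p^1$ of degree $3780$.
\end{lemma}
\begin{proof}
We use the classical invariants of a ternary cubic \cite[Sec.~10.3]{Do}. The Aronhold invariant $S$ has degree $4$ and the discriminant $\Delta$ has degree $12$. Suitably normalized, they satisfy $j = S^3/\Delta$. They do not both vanish on a non-singular or nodal cubic.

An invariant of degree $k$ of ternary cubics transforms under $\GL_3$ by the $k$-th power of the determinant. The forms $f_p$ make up a section of $\Sym^3(\CK/\CL)^*$, so $S(f_p)^3$ and $\Delta(f_p)$ are sections of $\det(\CK/\CL)^{-12}$. They have no common zero by Lemma~\ref{Lemma_general}(iv). Their ratio thus has degree $12 \cdot 315 = 3780$.
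\end{proof}

\subsection{Connectedness}
As in Jouanolou's proof of Bertini's irreducibility theorem \cite{J}, we show that the fiber square of the incidence variety is irreducible.

\begin{lemma} \label{Lemma_connected}
$Z$ is connected.
\end{lemma}
\begin{proof}
Let $p = (L,K)$ and $p' = (L',K')$ be flags with $L = \BC v \neq L' = \BC v'$. A non-zero element of $R_p \cap R_{p'}$ is divisible by $v$ and by $v'$ in the polynomial ring $\Sym V$, so it equals $v v' u$ for some $u \in V$. It also lies in $\Sym^3 K \cap \Sym^3 K' = \Sym^3(K \cap K')$, so all three factors lie in $K \cap K'$. Hence
\begin{equation} \label{two_flags}
R_p \cap R_{p'} =
\begin{cases}
v v' \cdot (K \cap K') & \text{if } L + L' \subset K \cap K', \\
0 & \text{otherwise.}
\end{cases}
\end{equation}

The curves $Z_f$ form a smooth projective family over $B$. So
\[ J = \{ (f,p,p') \mid f \in B,\ p,p' \in Z_f \} \]
has pure dimension $58$. We divide $J$ into three parts.
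\begin{enumerate}
\item $L = L'$. This part has dimension $57$, because $\pi$ is finite.
\item $L \neq L'$ and $L + L' \subset K \cap K'$. Here $K \neq K'$, since otherwise $f_p$ would descend to $K/(L+L')$ and $E_p$ would be a union of lines. By \eqref{two_flags} the pair $(p,p')$ imposes at least $20 - 3 = 17$ conditions on $f$. Choosing $L,L',K,K'$ in turn, we see that such pairs depend on $5+5+4+4 = 18$ parameters. So this part has dimension at most $18 + 56 - 17 = 57$.
\item $L + L' \not\subset K \cap K'$. By \eqref{two_flags} this part is open in a vector bundle of rank $36$ over an open subset of $\Fl \times \Fl$.
\end{enumerate}
The third part is therefore dense, and $J$ is irreducible.

By Ehresmann's theorem the family $(Z_f)_{f \in B}$ is topologically locally trivial. So the triples for which $p$ and $p'$ lie in the same component of $Z_f$ form an open and closed subset of $J$ in the classical topology. It contains the triples with $p = p'$, so it is all of $J$.
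\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Proposition~\ref{Prop_Chow} identifies $\Sigma$ with $Z$. This is a non-empty non-singular projective curve by Lemma~\ref{Lemma_general}(iii) and Proposition~\ref{Prop_vertices}. Part a) is Lemma~\ref{Lemma_connected}. The involution in part b) is $\iota$, and its quotient $M$ is connected by a). Lemma~\ref{Lemma_genus} gives $2g(\Sigma) - 2 = 1260$, which is part c). Part d) is Lemma~\ref{Lemma_general}(iv), and part e) is Lemma~\ref{Lemma_j}.
\end{proof}

\end{document}
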